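\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}

\begin{document}

\title{The ample cone and the negative curves of Shimura surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two foliations of a quaternionic Shimura surface define two nef classes
of square zero. We prove that near these classes the K\"ahler cone and the
pseudo-effective cone agree with the positive cone up to an exponentially
small error. Consequently, the two degrees of any curve of negative
self-intersection are equal up to a logarithmic factor, and every
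sufficiently unbalanced line bundle in the positive cone is ample.
The method also applies to the square of an arbitrary curve of genus at
least two. There it replaces the quadratic error in Vojta's bound for the
nef cone by an exponentially small one.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=\Gamma\backslash\HH\times\HH$ be a smooth quaternionic Shimura
surface. D\v{z}ambi\'c and Roulleau \cite{DR} studied the involutions of $X$
that exchange the two factors, called involutions of second kind, in order to
find surfaces with $p_g=0$ and finite fundamental group. Such surfaces have
since been found by other methods, even with $K^2=8$, see \cite{BR,Sz}. We
pursue here another feature of these involutions: their fixed curves have
negative self-intersection.

The negative curves of Shimura surfaces are a test case for the bounded
negativity conjecture, which asserts that on a complex projective surface the
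self-intersections of irreducible curves are bounded below. Only finitely
many \emph{Shimura} curves on $X$ are negative \cite{B+,MT}. The proofs use
the fact that these curves are totally geodesic, so they do not apply to
other curves and do not determine the ample cone. Our results concern all
curves on $X$.

Write $\Omega^1_X=L_1\oplus L_2$, where $L_j$ is generated by $dz_j$, and put
$e=c_2(X)$. The bundles $L_j$ are nef, with $L_j^2=0$ and $L_1L_2=e$. Let $W$
be their orthogonal complement in $H^{1,1}(X,\RR)$, with the Euclidean norm
$\|\eta\|^2=-\eta^2/(2e)$. Up to a positive factor, a class close to $L_2$
can be written
\[
\alpha=L_2+xL_1+\eta,\qquad x\in\RR,\ \eta\in W,
\]
and then $\alpha^2=2e(x-\|\eta\|^2)$. So the positive cone is given by
$x>\|\eta\|^2$. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a smooth quaternionic Shimura surface. There are constants
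$c,t_0>0$ such that, whenever $t=\|\eta\|$ satisfies $0<t\le t_0$:
\begin{enumerate}
\item $\alpha$ is a K\"ahler class if $x\ge t^2+\exp(-c/t)$;
\item $\alpha$ is not pseudo-effective if $x\le t^2-\exp(-c/t)$.
\end{enumerate}
The same holds with $L_1$ and $L_2$ exchanged.
\end{thm}

For a divisor $D$, let $d_{\min}$ and $d_{\max}$ be the smaller and the
larger of the integers $L_1D$ and $L_2D$. Integrality turns the estimate into
exact statements.

\begin{thm}\label{curves}
Let $X$ be a smooth quaternionic Shimura surface. There is a constant
$\kappa>0$ with the following properties.
\begin{enumerate}
\item Every irreducible curve of negative self-intersection satisfies
\[
d_{\min}>\kappa\,\frac{d_{\max}}{(\log 2d_{\max})^2}.
\]
\item A divisor $H$ with $H^2>0$, $K_XH>0$ and
$d_{\min}\le\kappa\, d_{\max}/(\log 2d_{\max})^2$ is ample.
\end{enumerate}
\end{thm}

In particular, only finitely many negative curves have bounded degree on one
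of the $L_j$, although $L_j$ is not big. This does not hold for nef classes
of square zero in general. On the blow-up of the plane in nine very general
points, infinitely many negative curves have degree one on $-K$.

Theorem \ref{curves} has content when the Picard number is at least three.
This is the case if an involution of second kind fixes a curve. The fixed
curve is the analogue of the diagonal in the square of a curve, and our proof
treats both.

\begin{thm}\label{diag}
In each of the following cases there are constants $c,b_0>0$, depending on
the surface, such that the assertion holds for all real $a$ and
$0<b\le b_0$.
\begin{enumerate}
\item Let $C\ne\emptyset$ be the fixed curve of an involution of second kind
on $X$, and $g$ its arithmetic genus. Put
\[
C'=C-\frac{2g-2}{e}K_X,\qquad \gamma=\frac{(g-1)(e+4g-4)}{e^2}.
\]
Then $aL_2+bL_1\pm C'$ is ample if $ab\ge\gamma+\exp(-c/b)$.
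\item Let $Y$ be any smooth projective curve of genus $g\ge2$. Let $F_1,F_2$
be the fibre classes of $Y\times Y$, let $\Delta$ be the diagonal, and put
$\Delta'=\Delta-F_1-F_2$. Then $aF_2+bF_1\pm\Delta'$ is ample if
$ab\ge g+\exp(-c/b)$.
\end{enumerate}
\end{thm}

These classes have squares $2e(ab-\gamma)$ and $2(ab-g)$, so the constants
$\gamma$ and $g$ are optimal. The nef cone of $Y\times Y$ is a classical
problem, see \cite[Section 1.5]{La}. The closest earlier result is due to
Vojta \cite{Vo}, who needed it for his proof of the Mordell conjecture over
function fields, and to Rabindranath \cite{Ra}: the class in (2) is nef if
$ab\ge g+(g-1)b^2$. Further nef classes on general curves were constructed by
Fulger and Murayama \cite{FM}. We do not know of an earlier bound with an
error smaller than every power of $b$, either for arbitrary curves or for
Shimura surfaces.

We do not prove that the exponential terms can be removed, and we do not
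settle bounded negativity. We do link the two questions. In both cases of
Theorem \ref{diag}, either the classes of square zero with $b=1/n$ are nef
for all large integers $n$, or the surface is a counterexample to bounded
negativity (Corollary \ref{boundary}).

The proof constructs K\"ahler forms directly. We look for a closed form
$\beta$ with $\beta\wedge\beta=0$ that is close to a form representing $L_2$.
Such a form would define a foliation by holomorphic curves \cite{BK}. The
linearized equation is the Laplace equation along the leaves $z_2=$ const.
On a Shimura surface these leaves are dense, and the equation can be solved
because of the strong spectral gap \cite{KS}. Each step of the resulting
iteration loses derivatives across the leaves. We therefore stop after about
$1/t$ steps, a device that we borrow from averaging theory \cite{Ne}.

Section \ref{sec:foliations} describes the $(1,1)$-forms and the Laplacian
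along the leaves. Section \ref{sec:construction} contains the construction.
Theorems \ref{main} and \ref{curves} are deduced in Section
\ref{sec:curves}, and Section \ref{sec:examples} treats the fixed curve and
the diagonal.

\section{The foliations of a Shimura surface}\label{sec:foliations}

\subsection{Quotients of the bidisc}

Let $G=G_1\times G_2$ with $G_j=PSL_2(\RR)$, and let $K_j=PSO(2)\subset G_j$.
Let $\Gamma\subset G$ be a torsion-free cocompact lattice, and put
\[
M=\Gamma\backslash G,\qquad X=M/(K_1\times K_2).
\]
We work in one of two cases.
\begin{itemize}
\item \emph{The irreducible case.} The lattice $\Gamma$ is irreducible, so
$X$ is a quaternionic Shimura surface. We do not assume that $\Gamma$ is a
congruence group.
\item \emph{The product case.} Here $\Gamma=\Gamma_1\times\Gamma_2$, and
$X=Y_1\times Y_2$ is a product of curves of genus at least two.
\end{itemize}

We give $M$ its invariant probability measure and regard functions on $X$ as
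functions on $M$. Let $E$ be the orthogonal projection of $L^2(M)$ onto the
$G_1$-invariant functions. In the irreducible case $G_1$ acts ergodically,
and $Ef$ is the constant $\int_M f$. In the product case $Ef$ is the average
over the first factor. In both cases $E$ commutes with $G$, and
$E(hf)=hEf$ when $h$ is $G_1$-invariant.

The class $L_j$ is represented by the parallel semipositive form
$\omega_j=dx_j\wedge dy_j/(2\pi y_j^2)$. We have $K_X=L_1+L_2$, and
$e=4\chi(\mathcal O_X)\ge4$ by Noether's formula.

\subsection{Forms of type $(1,1)$}

Choose left-invariant forms $\theta_j$ on $M$, pointwise proportional to the
pull-backs of $dz_j$, with $\omega_j=i\theta_j\wedge\bar\theta_j$. The
pull-back of a real $(1,1)$-form $\beta$ on $X$ is
$i\sum\beta_{jk}\theta_j\wedge\bar\theta_k$, for a Hermitian matrix of
functions $(\beta_{jk})$. The functions $\beta_{11}$, $\beta_{22}$ and
$|\beta_{12}|^2$ descend to $X$. If $\beta$ is closed, then
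\begin{equation}\label{square}
[\beta]^2=2e\int_M\det(\beta_{jk}).
\end{equation}
Let $Z_j$ be the horizontal left-invariant vector field of type $(1,0)$ dual
to $\theta_j$. It lies in the complexified Lie algebra of $G_j$. For a
function $u$ on $X$, the matrix of $i\partial\bar\partial u$ is
\[
u_{jk}=Z_j\bar Z_ku,
\]
because the Levi-Civita connection of a symmetric space is its canonical
connection.

We identify a class $\eta\in W$ with its harmonic representative for the
metric $\omega_1+\omega_2$. The next lemma goes back to Matsushima and
Shimura \cite{MS}.

\begin{lem}\label{harmonic}
For $\eta\in W$ we have $\eta_{11}=\eta_{22}=0$. The function $\eta_{12}$ is
real analytic, and $\|\eta\|^2=\int_M|\eta_{12}|^2$.
\end{lem}

\begin{proof}
Since $\omega_2$ is parallel, the form
$\eta\wedge\omega_2=\eta_{11}\,\omega_1\wedge\omega_2$ is harmonic. So
$\eta_{11}$ is constant, and it vanishes because $\eta L_2=0$. The same
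argument applies to $\eta_{22}$. Harmonic forms of a real analytic metric are
real analytic. The last assertion follows from \eqref{square}.
\end{proof}

\begin{defn}
A class $\eta\in W$ is \emph{non-degenerate} if the function
$E|\eta_{12}|^2$ is everywhere positive.
\end{defn}

In the irreducible case this function is the constant $\|\eta\|^2$, so every
non-zero class is non-degenerate.

\subsection{The Laplacian along the leaves}

Let $\mathcal S$ be the space of smooth $K_1$-invariant functions $f$ on $M$
with $Ef=0$. On $\mathcal S$ the operator $\Box=Z_1\bar Z_1=\bar Z_1Z_1$ is
a multiple of the Casimir operator of $G_1$. Up to a constant factor, it is
the hyperbolic Laplacian in $z_1$.

We use the strong spectral gap, in the following form. \emph{If $\Gamma$ is
an irreducible cocompact lattice in $G$, there is $p<\infty$ such that, for
every non-trivial irreducible subrepresentation $\pi_1\otimes\pi_2$ of
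$L^2(M)$, the $K_j$-finite matrix coefficients of $\pi_j$ lie in $L^p(G_j)$
for $j=1,2$.} See Kelmer and Sarnak \cite{KS}. Thus the Laplace eigenvalues
of the spherical $\pi_1$ that occur are bounded away from zero, and there is
$\lambda>0$ with
\begin{equation}\label{gap}
\|Z_1f\|_{L^2}^2=-\langle\Box f,f\rangle\ge\lambda\|f\|_{L^2}^2
\qquad(f\in\mathcal S).
\end{equation}
In the product case \eqref{gap} is the Poincar\'e inequality on $Y_1$.

Write the Casimir operator of $G_j$ as $\Omega_j=A_j^2+B_j^2-T_j^2$, where
$A_j,B_j,T_j$ is a basis of the Lie algebra and $T_j$ generates $K_j$. Put
\[
\Lambda=1-\sum_{j}(A_j^2+B_j^2+T_j^2)=1-\sum_j(\Omega_j+2T_j^2).
\]
This operator is elliptic and satisfies $\Lambda\ge1$. Hence
\[
\|f\|_*=C_0\|\Lambda^2f\|_{L^2}
\]
is a norm on the Sobolev space $H^4(M)$. Since $\dim M=6<8$, we can fix $C_0$
so large that $\sup|f|\le\|f\|_*$ and $\|fh\|_*\le\|f\|_*\|h\|_*$.

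\begin{lem}\label{green}
The operator $\Box$ has an inverse $S$ on $\mathcal S$. It is real and
commutes with $G_2$. The operators $S$ and $Z_1S$ are bounded for
$\|\cdot\|_*$.
\end{lem}

\begin{proof}
The operator $\Lambda$ preserves $\mathcal S$, commutes with $\Box$, and has
finite-dimensional eigenspaces. By \eqref{gap}, on each eigenspace in
$\mathcal S$ the operator $\Box$ has an inverse of norm at most
$\lambda^{-1}$. This defines $S$, which commutes with $\Lambda$ and is
therefore bounded in every Sobolev norm. It is real and commutes with $G_2$
because $\Box$ has these properties. Next,
\[
\|Z_1Sf\|_{L^2}^2=-\langle f,Sf\rangle\le\lambda^{-1}\|f\|_{L^2}^2.
\]
The field $Z_1$ commutes with $\Omega_1$, $\Omega_2$ and $T_2$, and
$[T_1,Z_1]$ is an imaginary multiple of $Z_1$. So on $\mathcal S$ we have
$\Lambda Z_1=Z_1(\Lambda+c_0)$ with a constant $c_0>0$. Thus
$\Lambda^2Z_1Sf=Z_1S(\Lambda+c_0)^2f$, which proves that $Z_1S$ is bounded
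for $\|\cdot\|_*$.
\end{proof}

\section{Construction of K\"ahler forms}\label{sec:construction}

\subsection{Analytic norms}

We measure analyticity only in the direction of $G_2$, using norms of the
kind introduced by Nelson \cite{Nel}. For a smooth function $f$ on $M$ and
$r\ge0$, put
\[
|f|_r=\sum_{k\ge0}\frac{r^k}{k!}\max_{|V|=k}\|Vf\|_*,
\]
where $V$ runs over the words of length $k$ in $A_2,B_2,T_2$. These norms
increase with $r$, dominate the supremum norm, and are invariant under
complex conjugation. The functions of finite norm form a Banach space.

The Leibniz rule gives $|fh|_r\le|f|_r|h|_r$. The operators $E$ and $1-E$ do
not increase $|\cdot|_r$, since they are orthogonal projections commuting
with $G$. If $f$ is real analytic, its derivatives of order $k$ on the
compact manifold $M$ are $O(C^kk!)$ for some $C$. So $|f|_r$ is finite for
small $r>0$.

\begin{lem}\label{loss}
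There is a constant $C_1$, depending only on $X$, with the following
property. Let $f$ be a smooth function on $X$ with $Ef=0$, and let $U=Sf$.
Then $U$ is a function on $X$ with $U_{11}=f$, and for $0<s\le r$,
\[
|U_{12}|_{r-s}\le C_1s^{-1}|f|_r,\qquad |U_{22}|_{r-s}\le C_1s^{-2}|f|_r.
\]
\end{lem}

\begin{proof}
The function $U$ is $K_2$-invariant because $S$ commutes with $G_2$, and
$U_{11}=\Box U=f$. The power series $\varphi(r)=|f|_r$ has non-negative
coefficients. For $V\in\{A_2,B_2,T_2\}$, its definition and its convexity give
\[
|Vf|_{r-s}\le\varphi'(r-s)\le s^{-1}|f|_r.
\]
Now $U_{12}=Z_1S\bar Z_2f$ and $U_{22}=SZ_2\bar Z_2f$. The operators $S$ and
$Z_1S$ commute with $A_2,B_2,T_2$. By Lemma \ref{green} they are bounded for
$|\cdot|_r$, uniformly in $r$. We apply the displayed inequality once for
$U_{12}$, and twice, with $s/2$ in place of $s$, for $U_{22}$.
\end{proof}

\subsection{The iteration}

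Fix a non-degenerate class $\eta$ with $\|\eta\|=1$, and put
\[
v=\eta_{12},\qquad m=E|v|^2.
\]
The functions $v$ and $1/m$ are real analytic. Choose $R>0$ and $B\ge1$ such
that
\begin{equation}\label{RB}
|v|_R\le B,\qquad |1/m|_R\le B,\qquad |1|_R\le B.
\end{equation}
In particular $m\ge1/B$. For $0\le r\le R$, let $\mathcal B_r$ be the set of
real smooth functions $P$ on $X$ with
\[
EP=1,\qquad |P|_r\le4B^3.
\]
Given $t>0$ and $P\in\mathcal B_r$, we define real functions on $X$ by
\begin{equation}\label{map}
U=S(P-1),\qquad Q=|v+tU_{12}|^2-t^2PU_{22},\qquad \rho=EQ.
\end{equation}
When $\rho$ is positive we put $\Phi(P)=Q/\rho$. We shall see that a fixed
point of $\Phi$ would give a closed form $\beta$ with $\beta\wedge\beta=0$.

\begin{lem}\label{contraction}
There is $\varepsilon\in(0,1]$, depending only on $X$ and $B$, with the
following properties. Put $s=t/\varepsilon$ and suppose that $s\le r\le R$.
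\begin{enumerate}
\item For $P\in\mathcal B_r$ we have $0<\rho\le2B^2$ and
$\rho+t^2U_{22}\ge1/(2B)$.
\item The map $\Phi$ sends $\mathcal B_r$ into $\mathcal B_{r-s}$.
\item For $P,P'\in\mathcal B_r$ we have
$|\Phi(P)-\Phi(P')|_{r-s}\le\frac12|P-P'|_r$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $t/s=\varepsilon\le1$, Lemma \ref{loss} gives
\begin{equation}\label{small}
|t(Sf)_{12}|_{r-s}\le C_1\varepsilon|f|_r,\qquad
|t^2(Sf)_{22}|_{r-s}\le C_1\varepsilon|f|_r.
\end{equation}
We first apply this to $f=P-1=(1-E)P$, whose norm is at most $4B^3$. We have
\[
Q-|v|^2=2\operatorname{Re}(\bar v\,tU_{12})+|tU_{12}|^2-P\,t^2U_{22}.
\]
So there is $C_2$, depending only on $X$ and $B$, such that each of the
functions $Q-|v|^2$, $\rho-m$ and $t^2U_{22}$ has $|\cdot|_{r-s}$-norm at
most $C_2\varepsilon$.

Take $\varepsilon$ so small that $C_2\varepsilon\le1/(4B)$. Then
$|Q|_{r-s}\le2B^2$, and (1) follows. The series
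\[
\frac1\rho=\sum_{k\ge0}\frac{(m-\rho)^k}{m^{k+1}}
\]
gives $|1/\rho|_{r-s}\le2B$. Thus $|\Phi(P)|_{r-s}\le4B^3$. As $\rho$ is
$G_1$-invariant, $E\Phi(P)=EQ/\rho=1$. This proves (2).

Denote the functions attached to $P'$ by primes. When $Q-Q'$ is expanded by
the rule $fh-f'h'=(f-f')h+f'(h-h')$, each term contains one of the factors
\[
t(U-U')_{12},\qquad t^2(U-U')_{22},\qquad (P-P')\,t^2U_{22},
\]
or the conjugate of the first. The remaining factor is bounded in terms of
$X$ and $B$. Applying \eqref{small} to $P-P'$ and to $P-1$, we get
\[
|Q-Q'|_{r-s}\le C_3\varepsilon|P-P'|_r,
\]
with $C_3$ depending only on $X$ and $B$. Finally,
\[
\Phi(P)-\Phi(P')=\frac{Q-Q'}{\rho}-\frac{Q'\,E(Q-Q')}{\rho\rho'}.
\]
So (3) holds as soon as $(2B+8B^4)C_3\varepsilon\le1/2$.
\end{proof}

\subsection{The K\"ahler form}

\begin{prop}\label{kahler}
Let $\eta\in W$ be non-degenerate, with $\|\eta\|=1$. There are $c,t_0>0$,
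depending only on $X$ and on the numbers $R,B$ in \eqref{RB}, such that
\[
L_2+(t^2+\delta)L_1+t\eta
\]
is a K\"ahler class for $0<t\le t_0$ and $\delta\ge\exp(-c/t)$.
\end{prop}

\begin{proof}
With $\varepsilon$ as in Lemma \ref{contraction}, put
\[
c=R\varepsilon\log2,\qquad
t_0=\min\Bigl(R\varepsilon,\frac1{12B^3}\Bigr).
\]
Let $0<t\le t_0$, $s=t/\varepsilon$ and $N=\lfloor R/s\rfloor\ge1$. Start
from $P_0=1\in\mathcal B_R$, and define $P_n=\Phi(P_{n-1})$ for
$1\le n\le N$. By Lemma \ref{contraction} we have
$P_n\in\mathcal B_{R-ns}$ and
\begin{equation}\label{almost}
\sup|P_N-P_{N-1}|\le2^{1-N}|P_1-P_0|_{R-s}\le16B^3\,2^{-N}.
\end{equation}

Take $P=P_{N-1}$, let $U,Q,\rho$ be given by \eqref{map}, and consider
\[
\beta_0=t^2\omega_1+t\eta+t^2\,i\partial\bar\partial U,\qquad
\beta=\beta_0+\rho\,\omega_2.
\]
Both forms are closed, since $\rho$ is either a constant or a function on
$Y_2$. By Lemma \ref{harmonic} and the equation $U_{11}=P-1$, the matrix of
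$\beta$ is
\[
\begin{pmatrix}
t^2P & t(v+tU_{12})\\[2pt]
t\,\overline{(v+tU_{12})} & \rho+t^2U_{22}
\end{pmatrix}.
\]

We first compute the class of $\beta$. The matrix of $\beta_0$ has
determinant $-t^2Q$, and $[\beta_0]^2=(t^2L_1+t\eta)^2=-2et^2$. So
\eqref{square} gives $\int_M\rho=\int_MQ=1$. Therefore $\rho\,\omega_2$ is
cohomologous to $\omega_2$, and
\[
[\beta]=L_2+t^2L_1+t\eta.
\]

The determinant of the matrix of $\beta$ is
\[
t^2(P\rho-Q)=t^2\rho\,(P_{N-1}-P_N).
\]
By \eqref{almost} its absolute value is at most $32B^5t^22^{-N}$. We have
$2^{-N}\le2\exp(-c/t)$ and $128B^6t^2<1$, so this is less than
$\exp(-c/t)/(2B)$.

On the other hand $\beta_{22}\ge1/(2B)$ by Lemma \ref{contraction}. Adding
$\delta\omega_1$ to $\beta$ increases the determinant by $\delta\beta_{22}$.
For $\delta\ge\exp(-c/t)$, the matrix of $\beta+\delta\omega_1$ thus has a
positive diagonal entry and positive determinant at every point. So
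$\beta+\delta\omega_1$ is a K\"ahler form in the required class.
\end{proof}

\begin{rem}
Each step of the iteration uses up an amount $t/\varepsilon$ of the radius
$R$, so it cannot be continued indefinitely. In particular we do not obtain
an exact solution of $\beta\wedge\beta=0$.
\end{rem}

\section{Negative curves and ample divisors}\label{sec:curves}

In this section $\Gamma$ is irreducible.

\subsection{The two cones}

\begin{proof}[Proof of Theorem \ref{main}]
For every unit vector of $W$ we have $m=1$. Since $W$ is finite-dimensional,
the numbers $R$ and $B$ in \eqref{RB} can be chosen independently of the unit
vector. Proposition \ref{kahler}, applied to $\eta/\|\eta\|$, now gives (1).

For (2), put $\delta=\exp(-c/t)$. The class
$\alpha'=L_2+(t^2+\delta)L_1+\eta$ is K\"ahler by (1), and
\[
\alpha\alpha'=e(x-t^2+\delta)\le0.
\]
A non-zero pseudo-effective class has positive intersection with every
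K\"ahler class. Hence $\alpha$ is not pseudo-effective.

The hypotheses are symmetric in the two factors, so after decreasing $c$ and
$t_0$ we may also exchange $L_1$ and $L_2$.
\end{proof}

\subsection{The degrees of a negative curve}

We need the following standard inequality.

\begin{lem}\label{tangency}
Let $D$ be an irreducible curve with $L_1D>0$. Then $D^2\ge-L_2D$.
\end{lem}

\begin{proof}
Let $\nu:\widetilde D\to X$ be the normalization. As $\int_D\omega_1>0$, the
natural map $\nu^*L_1\to\Omega^1_{\widetilde D}$ is not zero. So
$2p_a(D)-2\ge L_1D$. By adjunction,
$D^2=2p_a(D)-2-L_1D-L_2D\ge-L_2D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
Let $c,t_0$ be as in Theorem \ref{main}, and choose $\kappa>0$ with
\[
\sqrt{e\kappa}\le\min(t_0\log2,\ c/2).
\]
Let $D$ be either an irreducible negative curve, or a divisor with $D^2>0$
and $K_XD>0$. Put $d_j=L_jD$. By symmetry we may suppose that $d_1\ge d_2$.
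Then $d_1\ge1$, because $d_1+d_2=K_XD>0$. Assume that
\[
x:=\frac{d_2}{d_1}\le\frac{\kappa}{(\log2d_1)^2}.
\]
The class $\alpha=(e/d_1)D$ equals $L_2+xL_1+\eta$ for some $\eta\in W$. With
$t=\|\eta\|$, its square gives
\begin{equation}\label{defect}
x-t^2=\frac{e\,D^2}{2d_1^2}.
\end{equation}

If $D^2>0$, then $t^2<x$. If $D$ is a negative curve, Lemma \ref{tangency}
and \eqref{defect} give $t^2\le(1+e/2)x\le ex$. In both cases
$t\le\sqrt{e\kappa}/\log2d_1\le t_0$.

If $t=0$, then $D^2>0$ and $\alpha=L_2+xL_1$ with $x>0$, which is K\"ahler.
Otherwise, since $D^2$ is a non-zero integer,
\[
\exp(-c/t)\le(2d_1)^{-2}<|x-t^2|.
\]
When $D^2>0$, Theorem \ref{main}(1) shows that the class of $D$ is K\"ahler,
so $D$ is ample. When $D^2<0$, Theorem \ref{main}(2) shows that $D$ is not
pseudo-effective, which is impossible for a curve.
\end{proof}

\section{Examples}\label{sec:examples}

We return to both cases of Section \ref{sec:foliations}. The following form
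of Proposition \ref{kahler} is convenient when the direction of $\eta$ is
fixed.

\begin{cor}\label{slice}
Let $\eta\in W$ be non-degenerate, and put $\gamma=\|\eta\|^2$. There are
$c_1,b_0>0$ such that the classes $aL_2+bL_1\pm\eta$ are K\"ahler for
$0<b\le b_0$ and $ab\ge\gamma+\exp(-c_1/b)$.
\end{cor}

\begin{proof}
Let $c,t_0$ be given by Proposition \ref{kahler} for $\pm\eta/\sqrt\gamma$,
and put $c_1=c\sqrt\gamma/2$. As $\omega_2$ is semipositive, we may assume
that $ab=\gamma+\exp(-c_1/b)$. Then $\gamma/b\le a\le(\gamma+1)/b$. After
division by $a$, the class has the form considered in Proposition
\ref{kahler}, with
\[
t=\frac{\sqrt\gamma}{a}\le\frac b{\sqrt\gamma},\qquad
\delta=\frac{ab-\gamma}{a^2}\ge\frac{b^2\exp(-c_1/b)}{(\gamma+1)^2}.
\]
For small $b$ we have $t\le t_0$ and
$\delta\ge\exp(-2c_1/b)\ge\exp(-c/t)$.
\end{proof}

\subsection{The fixed curve of an involution of second kind}

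Let $\sigma$ be an involution of second kind on a Shimura surface $X$, with
non-empty fixed curve $C$ of arithmetic genus $g$. This curve is a disjoint
union of smooth Shimura curves, and
\[
g\ge2,\qquad C^2=2-2g,\qquad K_XC=4g-4,
\]
see \cite[Section 2.3]{DR}. Since $\sigma$ exchanges $L_1$ and $L_2$, we have
$L_1C=L_2C=2g-2$. So the class $C'$ of Theorem \ref{diag} lies in $W$, and
\[
\|C'\|^2=\frac1{2e}\Bigl(2g-2+\frac{2(2g-2)^2}{e}\Bigr)
=\frac{(g-1)(e+4g-4)}{e^2}.
\]
It is non-zero, hence non-degenerate. A real divisor with K\"ahler class is
ample, so Corollary \ref{slice} proves Theorem \ref{diag}(1).

\subsection{The diagonal in the square of a curve}

Let $X=Y\times Y$ and $h=2g-2$. Numerically $L_j=hF_j$, and $e=h^2$. The
class $\eta=h\Delta'$ lies in $W$. As $\Delta'^2=-2g$, we have
$\|\eta\|^2=g$.

Let $\phi_1,\dots,\phi_g$ be an orthonormal basis of $H^0(Y,\Omega^1_Y)$. By
the K\"unneth decomposition of the diagonal, the harmonic form $\eta$ is a
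non-zero constant multiple of
\[
i\sum_{k=1}^g\Bigl(\phi_k(z_1)\wedge\overline{\phi_k(z_2)}
+\phi_k(z_2)\wedge\overline{\phi_k(z_1)}\Bigr).
\]
Averaging over $z_1$, we find that $E|\eta_{12}|^2$ is a positive multiple of
$\sum_k|\phi_k(z_2)|^2$, with norms taken in the hyperbolic metric. This
function has no zero, because the canonical system of $Y$ has no base point.
So $\eta$ is non-degenerate. Since
\[
aL_2+bL_1\pm\eta=h\,(aF_2+bF_1\pm\Delta'),
\]
Corollary \ref{slice} proves Theorem \ref{diag}(2).

\subsection{Classes of square zero}

Let $\eta$ be a rational non-degenerate class, for instance one of the two
above, and put $\gamma=\|\eta\|^2$. Fix a sign and an integer $q\ge1$ such
that $q\eta$ is a divisor class and $q\gamma$ is an integer. The divisors
\[
H_n=q\,(\gamma n^2L_2+L_1\pm n\eta),\qquad n=1,2,\dots,
\]
have square zero and span distinct rays.

\begin{cor}\label{boundary}
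Let $c_1,b_0$ be as in Corollary \ref{slice}, and let $n\ge1/b_0$. If $H_n$
is not nef, then $X$ contains an irreducible curve $D$ with
\[
D^2<-\frac{\exp(c_1n)}{e\,q^2n^2}.
\]
Hence, if $X$ has bounded negativity, $H_n$ is nef for all large $n$.
\end{cor}

\begin{proof}
Put $\delta=qn^2\exp(-c_1n)$. Corollary \ref{slice}, with $b=1/n$, shows that
$H_n+\delta L_2$ is ample. Let $D$ be an irreducible curve with
$H_nD\le-1$. Then $L_2D>1/\delta$.

The divisor $H_n$ lies in the closure of the positive cone, so it is
pseudo-effective. By its Zariski decomposition, it is the sum of a nef class,
a multiple $\mu D$ with $\mu\ge0$, and an effective $\mathbb Q$-divisor not
containing $D$. Intersecting with $D$ gives $\mu D^2\le-1$. Intersecting with
the nef class $L_2$ gives
\[
qe=L_2H_n\ge\mu\,L_2D>\mu/\delta.
\]
Therefore $-D^2\ge1/\mu>1/(qe\delta)$, as claimed.
\end{proof}

\end{document}
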